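# Invariance forms, horizontal projections and Brylinski's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a compact Lie group $K$ acting on a manifold $M$, Brylinski's conjecture identifies the Hochschild homology of the smooth convolution algebra with the basic relative forms, which are families of forms on the fixed-point manifolds $M^g$. The conjecture is known for finite groups and for the circle. We show that it is false in general, and that it holds for all actions of $K$ if and only if the identity component of $K$ is abelian. The counterexamples are related to the invariance form of a linear connection, which measures the failure of its covariant derivative to commute with the simplicial differential of the action groupoid. For $\mathrm{SO}(3)$, the comparison map is in general neither injective nor surjective. In the positive direction, we construct a horizontal projection and use it to prove the conjecture whenever the isotropy is abelian modulo a bundle of ideals.

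**Contents**

1. Introduction
2. Invariance forms and Hochschild homology
3. Hochschild complex near a loop
4. Horizontal projection of Koszul chains
5. Applications

Appendix A. Auxiliary computations

## 1. Introduction

The *convolution algebra* of an action of a compact Lie group $K$ on a manifold $M$ is the space $\mathcal A=C^\infty(K\times M)$ of functions on the action groupoid $G=K\ltimes M$, with the product induced by composition of arrows. Its Hochschild homology is the noncommutative substitute for differential forms on $M/K$. For the trivial group it equals $\Omega^\bullet(M)$ [Co]. For finite groups, and more generally for étale groupoids, it is computed on the space of loops [BN, Cr]. For a general compact group, the *loop space*
$$\Lambda=\{(g,x)\in K\times M\mid gx=x\}$$
is singular, but its fibres $M^g$ over $K$ are still manifolds.

A *relative form* is a family $\omega=(\omega_g)_{g\in K}$, with $\omega_g\in\Omega^n(M^g)$, obtained by restricting a smooth family of forms on $M$. It is *basic* if it is $K$-invariant and each $\omega_g$ is horizontal for the centralizer of $g$. We denote the basic relative forms by $\Omega^n_{\mathrm{br}}$. The Hochschild–Kostant–Rosenberg maps of the manifolds $M^g$ assemble into a map
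$$\Phi\colon HH_n(\mathcal A)\to\Omega^n_{\mathrm{br}}.$$

**Brylinski's conjecture.** *The map $\Phi$ is an isomorphism.*

This statement goes back to Brylinski's work of 1987 [B1, B2]. Block and Getzler [BG] later described the periodic cyclic homology of $\mathcal A$ by equivariant differential forms, which leaves the Hochschild homology undetermined. Pflaum, Posthuma and Tang [PPT] formulated Brylinski's statement as a conjecture. They reduced the corresponding problem for proper Lie groupoids to linear actions, and proved the conjecture for circle actions. To our knowledge, theirs is the strongest previous result for actions whose orbits vary in dimension.

Our approach has parallels in Grad's study of the Bott–Shulman–Stasheff complex [Gr], which builds on the multiplicative Ehresmann connections of [LSX, FM]. Two of its ideas are relevant here. First, a covariant derivative $\mathrm d^\nabla$ commutes with the simplicial differential only up to a multiplicative form $\Theta$, the *invariance form*, whose cohomology class is intrinsic. Second, a connection for a bundle of ideals gives a horizontal projection that is a map of complexes.

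The first idea is related to our counterexamples, because $\Theta$ carries information that is lost on restriction to $\Lambda$. Let $V$ be the space of real symmetric traceless $3\times3$ matrices, and let $\mathrm{SO}(3)$ act on matrices by conjugation.

**Theorems 2.2 and 2.5.** *Let $K=\mathrm{SO}(3)$.*

(i) *For $M=V^3$, the function $\operatorname{tr}\big(g(ABC-CBA)\big)$ vanishes on $\Lambda$, but its class in $HH_0(\mathcal A)$ is nonzero.*

(ii) *For $M=V\oplus\mathfrak{so}(3)$, the family $\operatorname{tr}(gA\,\mathrm dY)$ is a basic relative 1-form outside the image of $\Phi$.*

The second idea does not apply directly, since the isotropy algebras $\mathfrak k_x$ do not form a vector bundle. We split the local complex into summands on which the isotropy behaves like a constant bundle of ideals. Each summand has a horizontal projection, with integral operators in place of connection forms. This yields the following, where $N_x$ is the normal space to the orbit through $x$.

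**Theorem 4.1.** *If $[\mathfrak k_x,\mathfrak k_x]$ acts trivially on $N_x$ for every $x\in M$, then $\Phi$ is an isomorphism. This applies to all actions with abelian isotropy algebras, and to all actions with orbits of constant dimension.*

Together, these results determine the groups for which the conjecture is true.

**Theorem 5.1.** *Brylinski's conjecture holds for all $K$-manifolds if and only if the identity component of $K$ is abelian. Every other compact Lie group has an orthogonal action on a sphere for which $\Phi$ is neither injective nor surjective.*

We also obtain the following.

(i) There is an explicit continuous trace on $\mathcal A$ that does not factor through restriction to $\Lambda$ (Corollary 2.4).

(ii) The conjecture cannot be repaired by replacing $\Phi$ with another map that is linear over invariant functions (Proposition 5.2).

(iii) The stalks of the Hochschild homology sheaf are computed for proper Lie groupoids that are regular or have abelian isotropy algebras (Corollary 5.3).

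### Outline of the paper

In §2, we attach a multiplicative 1-form to each Hochschild class of degree zero and construct the two counterexamples. In §3, we identify the germ of $\Phi$ at any loop with a linear model. In §4, we build the horizontal projection on this model and prove Theorem 4.1. Section 5 combines the two directions. The appendix compares our description of relative forms with the presentation used in [PPT].

## Preliminaries

Functions and forms are complex-valued. We use the slice theorem and other standard facts on compact transformation groups from [Bre]. For $\xi\in\mathfrak k$, the induced vector field is $\rho(\xi)$, and $\iota_\xi$ is contraction with it. Superscripts denote fixed sets, as in $M^g$ and $\mathfrak k^g$, or kernels, as in $W^\xi$ for a representation $W$.

The pair $(g,x)$ is an arrow from $x$ to $gx$, and the product of $\mathcal A$ is
$$(f*f')(g,x)=\int_K f(gh^{-1},hx)\,f'(h,x)\,\mathrm dh.$$
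Let $K$ act on $K\times M^{n+1}$ by conjugation on the first factor and diagonally on the others. By [B1, BG, PPT], the continuous Hochschild homology of $\mathcal A$ is the homology of $C_n=C^\infty(K\times M^{n+1})^K$ with the differential
$$
\begin{aligned}
(bf)(g;x_0,\dots,x_{n-1})={}&\sum_{i=0}^{n-1}(-1)^if(g;x_0,\dots,x_i,x_i,\dots,x_{n-1})\\
&+(-1)^nf(g;x_0,\dots,x_{n-1},gx_0).
\end{aligned}
$$
Conventions in the literature may differ by $g\mapsto g^{-1}$.

The form $\Phi(f)_g$ is obtained by restricting $f(g;\cdot)$ to $(M^g)^{n+1}$ and applying the continuous extension of
$$a_0\otimes\dots\otimes a_n\mapsto\tfrac1{n!}\,a_0\,\mathrm da_1\wedge\dots\wedge\mathrm da_n .$$
On $M^g$, the operator $b$ is the ordinary Hochschild differential, so $\Phi b=0$. Explicitly, a relative form is basic if
$$k^*\omega_{kgk^{-1}}=\omega_g\quad(k\in K),\qquad \iota_\zeta\omega_g=0\quad(\zeta\in\mathfrak k^g).$$
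Corollary 3.4 checks that $\Phi$ sends cycles to basic forms. In [PPT], relative forms are presented as a quotient by a differential ideal. The two descriptions agree in degree zero, and in all degrees when $\mathfrak k$ is abelian (Lemma A.1). The classification in Theorem 5.1 therefore holds for both.

The maps $b$ and $\Phi$ are linear over $C^\infty(K\times M)^K$, acting through the variables $(g,x_0)$. Thus $C_\bullet$ and $\Omega^\bullet_{\mathrm{br}}$ are the global sections of sheaves of modules over the sheaf of invariant smooth functions on $(K\times M)/K$. By partitions of unity, taking global sections of such modules is exact and faithful. Consequently, *$\Phi$ is injective, or surjective, in degree $n$ if and only if its germ $\Phi_{(g,x)}$ at the orbit of every $(g,x)$ is.*

## 2. Invariance forms and Hochschild homology

### 2.1. Multiplicative forms attached to Hochschild classes

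The row of 1-forms in the Bott–Shulman–Stasheff complex begins with
$$\Omega^1(M)\xrightarrow{\ \delta=s^*-t^*\ }\Omega^1(G)\xrightarrow{\ \delta=\mathrm{pr}_2^*-m^*+\mathrm{pr}_1^*\ }\Omega^1(G^{(2)}).$$
The cocycles in the middle are the *multiplicative* 1-forms, and the cohomology there is denoted $H^{1,1}(G)$. An equivariant map $\mu\colon M\to\mathfrak k^*\otimes\mathbb C$ defines a 1-form
$$\omega_\mu=\langle\mu(x),g^{-1}\mathrm dg\rangle$$
on $G$. It is multiplicative, because $(gh)^{-1}\mathrm d(gh)=\operatorname{Ad}_{h^{-1}}(g^{-1}\mathrm dg)+h^{-1}\mathrm dh$.

Let $E$ be a finite-dimensional representation of $K$. Then $M\times E$ is a representation of $G$, and we give it the trivial connection $\nabla$. Its invariance form is the difference $t^*\nabla-s^*\nabla$, where the two pullback bundles are identified by the action. In the present case,
$$\Theta=g^{-1}\mathrm dg\in\Omega^1(G;\operatorname{End}E).$$
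The class of $\Theta$ obstructs the existence of a connection invariant under the groupoid [Gr, §2.4]. The next lemma shows that Hochschild homology detects this class.

**Lemma 2.1.** *For $F\in C_0$, put $\langle\mu_F(x),\xi\rangle=\frac{d}{dt}\big|_{t=0}F(e^{t\xi},x)$.*

(i) *The class $[\omega_\mu]$ vanishes if and only if $\mu=\rho^*\alpha$ for an invariant form $\alpha\in\Omega^1(M)$.*

(ii) *The assignment $[F]\mapsto[\omega_{\mu_F}]$ defines a map $\sigma\colon HH_0(\mathcal A)\to H^{1,1}(G)$.*

(iii) *If $a\colon M\to\operatorname{End}E$ is equivariant, then $\sigma[\operatorname{tr}(ga)]=[\operatorname{tr}(a\Theta)]$.*

*Proof.* On a tangent vector $(g\xi,v)$ at $(g,x)$, we have
$$(\delta\alpha)(g\xi,v)=\alpha(v)-(g^*\alpha)\big(v+\rho(\xi)\big).$$
Hence $\delta\alpha=\omega_\mu$ precisely when $\alpha$ is invariant and $\mu=-\rho^*\alpha$. This proves (i). If $F(g,x)=f(g;x,x)-f(g;x,gx)$, then
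$$\mu_F=-\rho^*\alpha,\qquad\text{where }\alpha_x=\mathrm d_yf(1;x,y)\big|_{y=x}.\tag{2.1}$$
The form $\alpha$ is invariant when $f$ is, which gives (ii). For (iii), the function $F=\operatorname{tr}(ga)$ has $\langle\mu_F,\xi\rangle=\operatorname{tr}(\xi a)$. ∎

If $F$ vanishes on $\Lambda$, then $\omega_{\mu_F}$ vanishes on every isotropy group. We now exhibit an endomorphism $a$ such that $\operatorname{tr}(a\Theta)$ vanishes on the isotropy without being a coboundary.

### 2.2. Obstruction to injectivity

For the rest of this section, $K=\mathrm{SO}(3)$ and $E=\mathbb R^3$.

**Theorem 2.2.** *Let $M=V^3$, with points $(A,B,C)$, and let $a=ABC-CBA$. The function $F=\operatorname{tr}(ga)$ vanishes on $\Lambda$, whereas $[\operatorname{tr}(a\Theta)]\neq0$ in $H^{1,1}(G)$. Hence $\Phi$ is not injective in degree zero. The same holds for its germ $\Phi_{(1,0)}$.*

The proof rests on a computation in $\mathfrak k^*\otimes(V^*)^{\otimes3}$. We give this space the inner product induced by invariant inner products on $\mathfrak k$ and $V$, extended bilinearly to the complexification. Consider the invariant tensors
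$$t_1=\operatorname{tr}(\xi ABC),\qquad t_2=\operatorname{tr}(\xi BCA),\qquad t_3=\operatorname{tr}(\xi CAB),\qquad T=t_1+t_2+t_3 .$$

**Lemma 2.3.** *We have $\langle t_1,T\rangle\neq0$. On the other hand, $T$ is orthogonal to every tensor*
$$P_1([\xi,A],B,C)+P_2(A,[\xi,B],C)+P_3(A,B,[\xi,C]),\tag{2.2}$$
*where $P_1,P_2,P_3$ are trilinear forms on $V$.*

*Proof.* Cyclic permutation of $A,B,C$ is an isometry that fixes $T$ and permutes the $t_i$ cyclically. Thus $\langle t_i,T\rangle=\frac13|T|^2$ for each $i$. Writing $e_{ij}$ for the elementary matrices, take
$$A=\operatorname{diag}(1,0,-1),\quad B=\operatorname{diag}(0,1,-1),\quad C=e_{12}+e_{21},\quad \xi=e_{12}-e_{21}.$$
The matrix $X=ABC+BCA+CAB$ has $X_{21}=1$ and $X_{12}=0$, so $T$ takes the value $X_{21}-X_{12}=1$. This proves the first claim.

For the second claim, it suffices by cyclic symmetry to treat the term with $P_1$. Since $T$ is invariant, we may replace $P_1$ by its average over $K$. By the Clebsch–Gordan rule, the invariant trilinear forms on $V$ are the multiples of $\operatorname{tr}(ABC)$. Finally, $\operatorname{tr}([\xi,A]BC)=t_1-t_2$, which is orthogonal to $T$. ∎

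*Proof of Theorem 2.2.* Transposition gives $F=\operatorname{tr}\big((g-g^{-1})ABC\big)$, so $F$ vanishes when $g^2=1$. If $g^2\neq1$, then $g$ has three distinct eigenvalues. Matrices commuting with $g$ then commute with each other, so $a=0$ on $M^g$. Thus $F|_\Lambda=0$.

We have $\mu_F=2t_1$. Suppose that $\mu_F=\rho^*\alpha$ near the origin, for some 1-form
$$\alpha=\alpha_1(\mathrm dA)+\alpha_2(\mathrm dB)+\alpha_3(\mathrm dC),$$
with coefficients $\alpha_i$ depending smoothly on $(A,B,C)$. Then
$$2t_1=\alpha_1([\xi,A])+\alpha_2([\xi,B])+\alpha_3([\xi,C]).$$
Take the part of the Taylor expansion at the origin that is linear in each of $A,B,C$. This expresses $2t_1$ in the form (2.2), contradicting Lemma 2.3. By Lemma 2.1, we get $[\operatorname{tr}(a\Theta)]\neq0$ and $[F]\neq0$. By (2.1), the germ of $F$ at $(1,0)$ is not a boundary either. ∎

The theorem can be seen directly in the convolution algebra, without the complex $C_\bullet$. For $f\in\mathcal A$, define $jf\in\mathfrak k^*\otimes(V^*)^{\otimes3}\otimes\mathbb C$ by
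$$jf(\xi;A,B,C)=\partial_t\partial_{r_1}\partial_{r_2}\partial_{r_3}\Big|_{0}\,f\big(e^{t\xi},(r_1A,r_2B,r_3C)\big).$$

**Corollary 2.4.** *The functional $\tau(f)=\langle jf,T\rangle$ is a continuous trace on the convolution algebra of $\mathrm{SO}(3)\ltimes V^3$, and $\tau(F)\neq0$.*

*Proof.* The distribution $\tau$ is $K$-invariant, and $\tau(F)=2\langle t_1,T\rangle\neq0$. Formula (2.1) does not use invariance of $f$. Together with Lemma 2.3, it shows that $\tau$ takes the same value on $u(g;x,x)$ and $u(g;x,gx)$, for every smooth function $u$.

In the integrand of $f*f'$, substitute $(h^{-1}gh,h^{-1}x)$ for $(g,x)$. This does not change the value of $\tau$. Changing the variable of integration to $k=h^{-1}g$, we obtain
$$\tau(f*f')=\tau\big(u(g;x,x)\big),\qquad u(g;x,y)=\int_Kf'(gk^{-1},kg^{-1}y)\,f(k,x)\,\mathrm dk.$$
Since $u(g;x,gx)=(f'*f)(g,x)$, the functional $\tau$ is a trace. ∎

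### 2.3. Obstruction to surjectivity

Now let $M=V\oplus\mathfrak{so}(3)$, with points $(A,Y)$. The coordinate $Y$ is an invariant section of $\operatorname{End}E$, so $\delta Y=0$. The commutator formula of [Gr, §2.1] gives
$$\delta(\mathrm d^\nabla Y)=-[\Theta,Y].$$
The right-hand side vanishes on the isotropy groups, but not on $G$. We use $\mathrm d^\nabla Y$ to build a basic relative form that does not extend to a cycle.

**Theorem 2.5.** *The family $\omega_g=\operatorname{tr}(gA\,\mathrm dY)|_{M^g}$ is a basic relative 1-form. It is not in the image of $\Phi$, and its germ is not in the image of $\Phi_{(1,0)}$.*

*Proof.* The family is invariant, and $\iota_\zeta\omega_g=\operatorname{tr}(gA[\zeta,Y])$ for $\zeta\in\mathfrak k^g$. If $g=1$, this vanishes because $A$ is symmetric and $[\zeta,Y]$ is skew-symmetric. If $g\neq1$, then $\zeta$ and $Y$ both lie in the line $\mathfrak k^g$, so $[\zeta,Y]=0$. Hence $\omega$ is basic.

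Suppose that $f(g;x,x')$ is an invariant cycle, defined for $(g,x)$ near $(1,0)$, with $\Phi(f)=\omega$. Write $x=(A,Y)$ and $x'=(A',Y')$, and denote the conjugation action by a dot. Consider the part of the Taylor expansion of $f$ at $x=x'=0$ that has degree one in $(A,A')$ and degree one in $(Y,Y')$. It has the form
$$O_g(A,Y)+P_g(A',Y)+Q_g(A,Y')+R_g(A',Y').$$
These four bilinear forms depend smoothly on $g$. Each is invariant under $g$, because $f(g;g\cdot x,g\cdot x')=f(g;x,x')$.

The cycle condition $f(g;x,x)=f(g;x,g\cdot x)$ therefore gives
$$P_g(g\cdot A-A,Y)+Q_g(A,g\cdot Y-Y)=0.\tag{2.3}$$
On $V^g\times\mathfrak k^g$, the condition $\Phi(f)=\omega$ gives
$$P_g+R_g=0,\qquad (Q_g+R_g)(A,Y)=\operatorname{tr}(gAY).\tag{2.4}$$

Set $\psi_g(A,Y)=Q_g(g^{-1}\cdot A,Y)-P_g(A,Y)$. This form is $g$-invariant and smooth in $g$. Invariance of $Q_g$ turns (2.3) into
$$\psi_g(g\cdot A-A,Y)=0 .$$
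Moreover, for $A\in V^g$, invariance of $\psi_g$ gives $\psi_g(A,g\cdot Y-Y)=0$. Let $\pi_g$ be the orthogonal projection onto the vectors fixed by $g$. Using (2.4), we conclude that
$$\psi_g(A,Y)=\psi_g(\pi_gA,\pi_gY)=\operatorname{tr}\big(g\,(\pi_gA)(\pi_gY)\big).$$

Write $\hat y\in\mathfrak{so}(3)$ for the cross product with $y\in\mathbb R^3$. Take $g=e^{t\hat n}$, where $|n|=1$ and $t\neq0$ is small. Then
$$\pi_gA=\tfrac12\langle An,n\rangle(3nn^{\mathsf T}-1),\qquad \pi_g\hat y=\langle n,y\rangle\,\hat n,\qquad \operatorname{tr}(g\hat n)=-2\sin t,$$
and therefore
$$\psi_{e^{t\hat n}}(A,\hat y)=\sin t\,\langle An,n\rangle\langle n,y\rangle .$$
Since $\psi$ is differentiable at $g=1$, the function $n\mapsto\langle An,n\rangle\langle n,y\rangle$ on the unit sphere is the restriction of a linear function. For $A=e_{12}+e_{21}$ and $y=(0,0,1)$, it equals $2n_1n_2n_3$. This vanishes on the standard basis without vanishing identically, a contradiction. ∎

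## 3. Hochschild complex near a loop

### 3.1. The linear model

**Definition 3.1.** Let $W$ be an orthogonal representation of a compact Lie group $L$. The *Koszul chains* $\mathcal K_n(L,W)$ are the germs at the origin of $L$-equivariant smooth maps $\mathfrak l\times W\to\Lambda^nW^*\otimes\mathbb C$. We view them as families $(\omega_\xi)_{\xi\in\mathfrak l}$ of forms on $W$, with differential
$$(\partial\omega)_\xi=\iota_\xi\omega_\xi .$$
The *restriction* of a chain $\omega$ is the germ of the family $(\omega_\xi|_{W^\xi})_\xi$. It is *horizontal* if $\omega_\xi|_{W^\xi}$ is annihilated by $\iota_\zeta$ for all $\zeta\in\mathfrak l^\xi$. We denote the space of horizontal restrictions by $\mathcal B^n(L,W)$.

Boundaries restrict to zero. Differentiating $\iota_\xi\omega_\xi=0$ with respect to $\xi$, at a point of $W^\xi$, shows that the restriction of a cycle is horizontal. Restriction thus defines a map
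$$\Phi_{L,W}\colon H_n\big(\mathcal K(L,W)\big)\to\mathcal B^n(L,W).$$

**Theorem 3.2.** *If $gx\neq x$, then the source and target of $\Phi_{(g,x)}$ are zero. If $gx=x$, then $\Phi_{(g,x)}$ is isomorphic to $\Phi_{L,W}$, where $L$ is the centralizer of $g$ in $K_x$ and $W=N_x^g$.*

Reductions of this kind appear in [B1, BG, PPT] and rest on Connes' Koszul resolution [Co]. We include a proof because we need to keep track of $\Phi$ and of its target.

### 3.2. Reduction to the linear model

Let $p,q\colon S\to M$ be smooth maps. On $C^\infty(S\times M^n)$, define $b$ by the formula from the preliminaries, with $p(z)$ in place of $x_0$ and $q(z)$ in place of $gx_0$, for $z\in S$. Fix $z_0\in S$, and let $B_n$ be the direct limit of $C^\infty(U\times M^n)$ over the neighbourhoods $U$ of $z_0$.

**Lemma 3.3.** *If $p(z_0)\neq q(z_0)$, then $B_\bullet$ is exact. If $p(z_0)=q(z_0)=x$, let $u\colon M\to Z$ be a smooth map to a vector space that is a local diffeomorphism at $x$. Then*
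$$\epsilon\colon C^\infty_{z_0}(S)\otimes\Lambda^nZ^*\to B_n,\qquad (\epsilon\alpha)(z;x_1,\dots,x_n)=\alpha(z)\big(u(x_1),\dots,u(x_n)\big),$$
*is a quasi-isomorphism, where the differential on the left is contraction with $u\circ p-u\circ q$.*

*Proof.* Since $\alpha$ is alternating, only the first and last terms of $b\epsilon\alpha$ survive. It follows that $\epsilon$ is a chain map.

We first replace $S$ by $S'=S\times M$, with $p'(z,y)=p(z)$, $q'(z,y)=y$ and base point $z_0'=(z_0,q(z_0))$. Augment the complex $C^\infty(S'\times M^\bullet)$ by restriction to the graph of $p$. The augmented complex is contracted by
$$f\mapsto(-1)^{n+1}f(z,x_{n+1};x_1,\dots,x_n)$$
in degree $n\geq0$, and by pullback from $S$ in degree $-1$. Its differentials are $C^\infty(S')$-linear, so it remains exact after localization at the functions equal to $1$ near $z_0'$.

Thus $B'_\bullet$ resolves the germs at $z_0'$ of functions on the graph of $p$. In the first case, this module is zero. In the second case, the components of $u(p(z))-u(y)$ are part of a coordinate system and cut out the graph. Their Koszul complex resolves the same module, so $\epsilon'$ is a quasi-isomorphism. We therefore have an exact complex in both cases, namely $B'_\bullet$ or the mapping cone of $\epsilon'$.

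Near $z_0'$, the graph of $q$ is cut out by coordinate functions $t_1,\dots,t_m$. By Hadamard's lemma, they form a regular sequence on each term of this exact complex, and the quotient is the corresponding complex for $S$. An exact complex on whose terms $t_i$ acts injectively remains exact modulo $t_i$. Applying this $m$ times proves the lemma. ∎

**Corollary 3.4.** *The map $\Phi$ sends cycles to basic relative forms.*

*Proof.* Invariance is clear. Apply the lemma to $S=K\times M$, with $p(g,x)=x$ and $q(g,x)=gx$. Near $(g,x)\in\Lambda$, a cycle is homologous to some $\epsilon\alpha$ with $\iota_{u\circ p-u\circ q}\,\alpha=0$, and $\Phi(\epsilon\alpha)$ is the restriction of $u^*\alpha$. Differentiating the equation for $\alpha$ along the curve $(e^{t\zeta}g,x)$ gives $\iota_\zeta u^*\alpha=0$ at $(g,x)$. ∎

*Proof of Theorem 3.2.* The first assertion follows from Lemma 3.3, applied to a slice at $(g,x)$, and averaging over the stabilizer. Now let $gx=x$. Put $H=K_x$ and $N=N_x$, and choose invariant orthogonal decompositions
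$$\mathfrak k=\mathfrak m\oplus\mathfrak h,\qquad N=W\oplus N'.$$
Identify a neighbourhood of the orbit of $x$ with $K\times_HN$. The stabilizer of $(g,x)$ is $L$, and $\mathfrak h=\mathfrak l\oplus(1-\operatorname{Ad}_g)\mathfrak h$. Hence a slice at $(g,x)$ for the action on $K\times M$ is
$$S=\{(e^\eta ge^\xi,n)\mid \eta\in\mathfrak m,\ \xi\in\mathfrak l,\ n=w+n'\in N,\ \text{all small}\}.$$

*The source.* Restriction to $S$ identifies the germ of $C_\bullet$ with $(B_\bullet)^L$. Choose an $H$-equivariant map $u\colon M\to\mathfrak m\oplus N$ with $u(e^\eta n)=(\eta,n)$ near $x$. By Lemma 3.3 and averaging, the homology of $(B_\bullet)^L$ is that of the invariant part of the Koszul complex of
$$u\circ p-u\circ q=\big(-\eta,\ (1-e^\xi)w,\ (1-ge^\xi)n'\big).\tag{3.1}$$
For small $\xi$, the operator $1-ge^\xi$ is invertible on $N'$. The first and third components of (3.1), together with $\xi$ and $w$, are therefore coordinates on $S$. It follows that setting $\eta=n'=0$ and restricting forms to $W$ is a quasi-isomorphism onto the Koszul complex of $(1-e^\xi)w$ on $\mathfrak l\times W$.

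On $W$, write $e^\xi-1=\varphi(\xi)\,\xi$, where $\varphi(s)=(e^s-1)/s$. The operator $\varphi(\xi)$ is invertible for small $\xi$, and it is the identity on $W^\xi$. Letting it act on $\Lambda^\bullet W^*$ turns the differential into $-\partial$ and leaves restrictions unchanged.

We have thus identified the source of $\Phi_{(g,x)}$ with $H_\bullet(\mathcal K(L,W))$, in such a way that
$$\Phi_{L,W}=\operatorname{res}\circ\,\Phi_{(g,x)},\qquad(\operatorname{res}\omega)_\xi=\omega_{ge^\xi}|_{W^\xi}.$$

*The target.* It remains to show that $\operatorname{res}$ maps the germs of basic relative forms bijectively onto $\mathcal B^\bullet(L,W)$. By (3.1), the points of $\Lambda\cap S$ are the pairs $(k,w)$ with $k=ge^\xi$ and $w\in W^\xi$. At such a point,
$$T_wM^k=\rho(\mathfrak m^k)_w\oplus W^\xi,\qquad \mathfrak k^k=\mathfrak m^k\oplus\mathfrak l^\xi.\tag{3.2}$$
An invariant relative form is determined by its values along $\Lambda\cap S$. If it is basic, then by (3.2) these values are determined by their restrictions to the spaces $W^\xi$. So $\operatorname{res}$ is injective.

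Conversely, let $\alpha\in\mathcal K_\bullet(L,W)$ have horizontal restriction. At each point $(e^\eta ge^\xi,n)\in S$, pull back $\alpha(\xi,w)$ along the projection
$$T_nM=\rho(\mathfrak m)_n\oplus W\oplus N'\to W.$$
The result is $L$-invariant, so it extends to a smooth $K$-invariant family of forms near the orbit of $(g,x)$. By (3.2), this family defines a basic relative form. Its image under $\operatorname{res}$ is the restriction of $\alpha$. ∎

## 4. Horizontal projection of Koszul chains

**Theorem 4.1.** *If $[\mathfrak k_x,\mathfrak k_x]$ acts trivially on $N_x$, then $\Phi_{(g,x)}$ is an isomorphism for every $g\in K$. If this holds at every $x\in M$, then $\Phi$ is an isomorphism.*

**Example 4.2.** A *bundle of ideals* of $K\ltimes M$ is a $K$-invariant vector subbundle $\mathfrak i\subset M\times\mathfrak k$ with $\mathfrak i_x\subset\mathfrak k_x$ for all $x$. Its fibres act trivially on the normal spaces. Indeed, a section $\xi$ of $\mathfrak i$ satisfies $\rho(\xi(y))_y=0$ for all $y$. Differentiating at $x$ along a vector $v$ shows that $\xi(x)\cdot v$ is tangent to the orbit.

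The theorem therefore applies whenever all the quotients $\mathfrak k_x/\mathfrak i_x$ are abelian. Taking $\mathfrak i=0$ covers the actions with abelian isotropy algebras, including all torus actions. Taking $\mathfrak i=\ker\rho$ covers the actions with orbits of constant dimension.

### 4.1. Connection operators

Let $W$ be an orthogonal representation of $L$ on which $[\mathfrak l,\mathfrak l]$ acts trivially. There is an orthogonal decomposition
$$W=W_0\oplus W_1\oplus\dots\oplus W_r ,$$
where $\mathfrak l$ acts trivially on $W_0$ and the other summands are planes. An element $\xi$ acts on $W_j$ as $\ell_j(\xi)J_j$, where $\ell_j\in\mathfrak l^*$ and $J_j$ is a rotation by a right angle.

Fix $L$-invariant open balls $D\subset\mathfrak l$ and $U\subset W$ centred at the origin, and write $\Omega=\Omega^\bullet(U)$. For $1\leq j\leq r$, let $\iota_j$ be contraction with the vector field $J_jw_j$. Then $\iota_\xi=\sum_j\ell_j(\xi)\iota_j$.

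Let $\Pi_j$ be the pullback along the orthogonal projection of $W$ with kernel $W_j$. These are commuting idempotents, so
$$\Omega=\bigoplus_{I\subset\{1,\dots,r\}}\Omega_I,\qquad \Omega_I=\prod_{j\in I}(1-\Pi_j)\prod_{j\notin I}\Pi_j\ \Omega .$$
We have $\iota_j\Pi_j=\Pi_j\iota_j=0$, and $\iota_j$ commutes with $\Pi_k$ for $k\neq j$. Thus $\iota_j$ preserves $\Omega_I$, and it vanishes there if $j\notin I$.

Elements of $\Omega_I$ are pulled back from $W_0\oplus\bigoplus_{j\in I}W_j$. Over this subspace, the action algebroid has the constant bundle of ideals with fibre
$$\mathfrak l_I=\bigcap_{j\in I}\ker\ell_j .$$
The action of the quotient $\mathfrak l/\mathfrak l_I$ has a fixed point, so it has no connection form unless the quotient is zero. The following operators take the place of one. Brackets denote graded commutators.

**Lemma 4.3.** *There are continuous operators $s_1,\dots,s_r$ of degree one on $\Omega$, commuting with every $\Pi_k$, such that*
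$$[\iota_j,s_k]=\delta_{jk}(1-\Pi_j),\qquad[s_j,s_k]=0 .$$

*Proof.* Let $\mathrm d_j$ be the exterior derivative in the variables of $W_j$, and let $X_j$ be the Euler vector field of $W_j$. Let $m_t$ multiply the component in $W_j$ by $t$, so that $m_0^*=\Pi_j$. The operator
$$\Gamma_j=\int_0^1(m_t^*-m_0^*)\,\frac{\mathrm dt}t$$
is continuous on $\Omega$, because $m_t^*\omega$ is smooth in $t\in[0,1]$. It commutes with $\mathrm d_j$ and $\iota_{X_j}$. Since $[\iota_{X_j},\mathrm d_j]$ is the Lie derivative along $X_j$, we get
$$[\iota_{X_j},\mathrm d_j\Gamma_j]=\int_0^1\frac{d}{dt}m_t^*\,\mathrm dt=1-\Pi_j,\qquad(\mathrm d_j\Gamma_j)^2=0.$$

Extend $J_j$ by the identity on the other summands of $W$. Define an automorphism $\mathcal J_j$ of $\Omega$ by
$$(\mathcal J_j\omega)_w(v_1,\dots,v_n)=\omega_w(J_jv_1,\dots,J_jv_n).$$
It commutes with every $\Pi_k$, and $\iota_j=\mathcal J_j^{-1}\iota_{X_j}\mathcal J_j$. Put
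$$s_j=\mathcal J_j^{-1}\,\mathrm d_j\Gamma_j\,\mathcal J_j .$$
The relations for $j=k$ follow from the identities above, and $s_j\Pi_j=\Pi_js_j=0$. The relations for $j\neq k$ hold because operators with different indices act on different sets of variables. ∎

### 4.2. Horizontal projection

Fix $I$. Choose an orthonormal basis $\zeta_1,\dots,\zeta_c$ of $\mathfrak l_I^\perp$, and let $t_1,\dots,t_c$ be the corresponding linear functions on $\mathfrak l$. The map $(\ell_j)_{j\in I}$ is injective on $\mathfrak l_I^\perp$, so there are constants $\kappa_{aj}$ with
$$\sum_{j\in I}\kappa_{aj}\,\ell_j(\zeta_{a'})=\delta_{aa'}.$$
On $\Omega_I$, the operators $\vartheta_a=\sum_{j\in I}\kappa_{aj}s_j$ satisfy
$$[\iota_{\zeta_a},\vartheta_{a'}]=\delta_{aa'},\qquad[\vartheta_a,\vartheta_{a'}]=0.\tag{4.1}$$

**Definition 4.4.** Let $\Omega_I^{\mathrm{Hor}}\subset\Omega_I$ be the common kernel of the operators $\iota_\zeta$, $\zeta\in\mathfrak l$. The *horizontal projection* is
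$$h^*=\prod_{a=1}^c\iota_{\zeta_a}\vartheta_a\colon\ \Omega_I\to\Omega_I^{\mathrm{Hor}}.$$

Horizontality here refers to the orbit directions, as in Brylinski's definition, whereas in [Gr] it refers to the bundle of ideals. Once (4.1) is available, the next argument is Cartan's argument for locally free actions [Ca]; see [GS] for its formulation in terms of operators.

**Proposition 4.5.** *The map $\omega\mapsto h^*\omega|_{\mathfrak l_I}$ is a quasi-isomorphism*
$$\big(C^\infty(D,\Omega_I),\partial\big)\longrightarrow\big(C^\infty(D\cap\mathfrak l_I,\Omega_I^{\mathrm{Hor}}),0\big).$$
*On cycles, it coincides with $\omega\mapsto\omega|_{\mathfrak l_I}$.*

*Proof.* By (4.1), every element $\omega\in\Omega_I$ has a unique expansion
$$\omega=\sum_{k=0}^c\ \sum_{a_1<\dots<a_k}\vartheta_{a_1}\cdots\vartheta_{a_k}\,\omega_{a_1\dots a_k}$$
with horizontal coefficients, namely $\omega_{a_1\dots a_k}=h^*\iota_{\zeta_{a_k}}\cdots\iota_{\zeta_{a_1}}\omega$. The coefficients depend continuously on $\omega$, so the expansion also applies to smooth families.

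On $C^\infty(D,\Omega_I)$, we have $\partial=\sum_at_a\iota_{\zeta_a}$. The expansion therefore identifies this complex with the Koszul complex of $t_1,\dots,t_c$ with coefficients in $C^\infty(D,\Omega_I^{\mathrm{Hor}})$. By Hadamard's lemma, the $t_a$ form a regular sequence on this module, with quotient $C^\infty(D\cap\mathfrak l_I,\Omega_I^{\mathrm{Hor}})$. This proves the first claim.

If $\partial\omega=0$, differentiating in $t_a$ at a point of $\mathfrak l_I$ gives $\iota_{\zeta_a}\omega=0$ there. Hence $h^*\omega=\omega$ along $\mathfrak l_I$. ∎

*Proof of Theorem 4.1.* By Theorem 3.2, it suffices to show that $\Phi_{L,W}$ is an isomorphism whenever $[\mathfrak l,\mathfrak l]$ acts trivially on $W$. We first disregard invariance.

The space $W^\xi$ is the sum of $W_0$ and those $W_j$ with $\ell_j(\xi)=0$. Restriction to $W^\xi$ is thus identified with the idempotent $\prod_{\ell_j(\xi)\neq0}\Pi_j$. This is the projection onto the sum of those $\Omega_I$ for which $\xi\in\mathfrak l_I$. Hence the restriction of a family $\omega=\sum_I\omega_I\in C^\infty(D,\Omega)$ is equivalent to the collection
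$$(\omega_I|_{\mathfrak l_I})_I\in\bigoplus_IC^\infty(D\cap\mathfrak l_I,\Omega_I).\tag{4.2}$$

The algebra $\mathfrak l$ is the sum of $[\mathfrak l,\mathfrak l]$ and its centre, and the centre lies in every $\mathfrak l^\xi$. The restriction is therefore horizontal precisely when each component in (4.2) takes values in $\Omega_I^{\mathrm{Hor}}$. By Proposition 4.5, every horizontal restriction comes from a cycle, and a cycle with zero restriction is a boundary.

Both $\partial$ and restriction are $L$-equivariant. Averaging over $L$ gives the same two statements for invariant families, and shrinking $D$ and $U$ gives them for germs. ∎

## 5. Applications

### 5.1. The groups satisfying Brylinski's conjecture

**Theorem 5.1.** *Let $K$ be a compact Lie group with identity component $K^0$.*

(i) *If $K^0$ is abelian, then $\Phi$ is an isomorphism for every $K$-manifold.*

(ii) *If $K^0$ is not abelian, then for every $n\geq0$ there is an orthogonal action of $K$ on a sphere such that $\Phi$ fails to be injective in each of the degrees $0,\dots,n$, and fails to be surjective in each of the degrees $1,\dots,n+1$.*

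*Proof.* Part (i) is a special case of Theorem 4.1. For (ii), choose a root subgroup $H\subset K^0$. It is isomorphic to $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$, and it acts on $V$ and $\mathfrak{so}(3)$ through its adjoint group $\mathrm{SO}(3)$. For such representations, the linear models of $H$ and of $\mathrm{SO}(3)$ coincide. By Theorems 2.2, 2.5 and 3.2, the map $\Phi_{H,V^3}$ is not injective in degree zero, and $\Phi_{H,V\oplus\mathfrak{so}(3)}$ is not surjective in degree one.

These failures pass to larger representations. Suppose that $N=W\oplus\mathbb R^j\oplus W'$, where $H$ acts trivially on $\mathbb R^j$. Send a form on $W$ to its pullback to $N$, multiplied on the right by the standard volume form of $\mathbb R^j$. In the other direction, restrict a form to $W\oplus\mathbb R^j$, take the coefficient of this volume form, and evaluate at $0\in\mathbb R^j$.

Both operations commute with $\partial$, descend to restrictions and preserve horizontality. The second is a left inverse of the first. Thus $\Phi_{H,W}$, shifted in degree by $j$, is a direct summand of $\Phi_{H,N}$.

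By Theorem 3.2 with $g=1$, it remains to find a sphere containing a point with isotropy group $H$, whose normal representation contains $V^3\oplus\mathfrak{so}(3)\oplus\mathbb R^n$. Every closed subgroup of $K$ is the stabilizer of a unit vector $v$ in some orthogonal representation $E_1$. Every finite-dimensional representation of that subgroup is contained in the restriction of some orthogonal representation $E_2$ of $K$. Both facts are in [Bre, Chapter 0]. The point $(v,0)$ of the unit sphere of $E_1\oplus E_2$ then has the required properties. ∎

### 5.2. Nonexistence of other comparison maps

**Proposition 5.2.** *For the action of $K=\mathrm{SO}(3)$ on $M=V^3$, the $C^\infty(M)^K$-modules $HH_0(\mathcal A)$ and $\Omega^0_{\mathrm{br}}$ are not isomorphic.*

*Proof.* For $x\neq0$, the algebra $\mathfrak k_x$ is a proper subalgebra of $\mathfrak{so}(3)$, hence abelian. By Theorem 4.1, the class $[F]$ of Theorem 2.2 has zero germ at every $(g,x)$ with $x\neq0$. So $[F]$ is a nonzero element annihilated by all invariant functions that vanish near the origin.

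An element of $\Omega^0_{\mathrm{br}}$ annihilated by these functions is a continuous function on $\Lambda$ that vanishes wherever $x\neq0$. Every $M^g$ is a nonzero linear subspace, so such points are dense in $\Lambda$. The function is therefore zero. ∎

### 5.3. Proper Lie groupoids

For a proper Lie groupoid $\mathcal G$, the Hochschild homology of the convolution algebra localizes to a sheaf on the orbit space. By the linearization theorem of [PPT], its stalk at the orbit of $x$ is isomorphic to the corresponding stalk at the origin for the linear action groupoid $\mathcal G_x\ltimes N_x$. Here $\mathcal G_x$ is the isotropy group, with Lie algebra $\mathfrak g_x$.

**Corollary 5.3.** *If $[\mathfrak g_x,\mathfrak g_x]$ acts trivially on $N_x$, then the stalk of the Hochschild homology sheaf at the orbit of $x$ is the space of germs along $\mathcal G_x\times\{0\}$ of basic relative forms of $\mathcal G_x\ltimes N_x$. This holds at every point if $\mathcal G$ is regular or has abelian isotropy algebras.*

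*Proof.* The trivial bundle with fibre $[\mathfrak g_x,\mathfrak g_x]$ is a bundle of ideals of $\mathcal G_x\ltimes N_x$, and the isotropy algebras are abelian modulo it. By Example 4.2, Theorem 4.1 applies to every invariant ball in $N_x$. Passing to the limit gives the first claim. If $\mathcal G$ is regular, the computation in Example 4.2, applied to sections of the kernel of the anchor, shows that all of $\mathfrak g_x$ acts trivially on $N_x$. ∎

**Remark 5.4.** Theorem 5.1 classifies groups rather than individual actions, and we do not claim that the condition in Theorem 4.1 is necessary. By Theorem 3.2, the question for a given action is decided by its linear models. These can be subtle. For the adjoint representation, the algebraic counterpart of injectivity in degree zero is the reducedness of the ring of invariant functions on the commuting scheme, proved in [LNY].

## Appendix A. Auxiliary computations

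Let $\mathcal I$ be the sheaf of smooth functions on $K\times M$ vanishing on $\Lambda$, and let $\mathrm d_M$ be the exterior derivative along $M$. In [PPT], relative forms are smooth families of forms on $M$, modulo the ideal sheaf generated by $\mathcal I$ and $\mathrm d_M\mathcal I$. Elements of this ideal restrict to zero on each $M^g$. The converse is immediate in degree zero, and the next lemma proves it in all degrees for the groups in Theorem 5.1 (i).

**Lemma A.1.** *Suppose that $K^0$ is abelian. A smooth family of forms that restricts to zero on every $M^g$ lies locally in the ideal generated by $\mathcal I$ and $\mathrm d_M\mathcal I$.*

*Proof.* Only points $(g,x)\in\Lambda$ need attention. With the notation from the proof of Theorem 3.2, parametrize a neighbourhood of $(g,x)$ by
$$\big(e^\zeta ge^{\eta+\xi}e^{-\zeta},\ e^\zeta e^\nu(w+n')\big),\qquad \zeta\in(\mathfrak k^g)^\perp,\quad\eta\in\mathfrak m^g,\quad\xi\in\mathfrak l,\quad\nu\in\mathfrak m .$$
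Here $(\zeta,\eta,\xi)$ are coordinates on $K$, so $\mathrm d_M$ differentiates only $(\nu,w,n')$. Let $\nu'$ be the component of $\nu$ orthogonal to $\mathfrak m^g$. Since $K^0$ is abelian,
$$ge^{\eta+\xi}e^\nu n=e^{\eta+\operatorname{Ad}_g\nu}\,ge^\xi n\qquad(n\in N).$$
Hence $\Lambda$ is given by the equations
$$\eta=0,\qquad\nu'=0,\qquad n'=0,\qquad\xi w=0 .$$

Modulo $\eta,\nu',n',\mathrm d\nu'$ and $\mathrm dn'$, the given family becomes a family $\omega$ of forms on $\mathfrak m^g\oplus W$, depending on $(\zeta,\xi)$. We include $\mathfrak m^g$ in the trivial summand $W_0$ of §4.1. By (4.2), each component $\omega_I$ vanishes for $\xi\in\mathfrak l_I$. Hadamard's lemma then gives
$$\omega_I=\sum_{j\in I}\ell_j(\xi)\,\omega_{I,j},$$
where each $\omega_{I,j}$ takes values in $\Omega_I\subset\ker\Pi_j$. A family with values in $\ker\Pi_j$ lies in the ideal generated by the two linear coordinates on $W_j$ and their differentials. The products of these coordinates with $\ell_j(\xi)$ belong to $\mathcal I$, which proves the lemma. ∎

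## References

[BG] J. Block and E. Getzler, *Equivariant cyclic homology and equivariant differential forms*, Ann. Sci. École Norm. Sup. (4) **27** (1994), 493–527.

[Bre] G. E. Bredon, *Introduction to compact transformation groups*, Academic Press, 1972.

[B1] J.-L. Brylinski, *Algebras associated with group actions and their homology*, preprint, Brown University, 1987.

[B2] J.-L. Brylinski, *Cyclic homology and equivariant theories*, Ann. Inst. Fourier **37** (1987), no. 4, 15–28.

[BN] J.-L. Brylinski and V. Nistor, *Cyclic cohomology of étale groupoids*, K-Theory **8** (1994), 341–365.

[Ca] H. Cartan, *La transgression dans un groupe de Lie et dans un espace fibré principal*, Colloque de topologie (espaces fibrés), Bruxelles, 1950, 57–71.

[Co] A. Connes, *Non-commutative differential geometry*, Publ. Math. Inst. Hautes Études Sci. **62** (1985).

[Cr] M. Crainic, *Cyclic cohomology of étale groupoids: the general case*, K-Theory **17** (1999), 319–362.

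[FM] R. L. Fernandes and I. Mărcuț, *Multiplicative Ehresmann connections*, Adv. Math. **427** (2023), Paper No. 109124.

[Gr] Ž. Grad, *Covariant derivatives in the representation-valued Bott–Shulman–Stasheff and Weil complex*, arXiv preprint, 2025.

[GS] V. Guillemin and S. Sternberg, *Supersymmetry and equivariant de Rham theory*, Springer, 1999.

[LSX] C. Laurent-Gengoux, M. Stiénon and P. Xu, *Non-abelian differentiable gerbes*, Adv. Math. **220** (2009), 1357–1427.

[LNY] P. Li, D. Nadler and Z. Yun, *Functions on the commuting stack via Langlands duality*, Ann. of Math. (2) **200** (2024).

[PPT] M. J. Pflaum, H. Posthuma and X. Tang, *On the Hochschild homology of convolution algebras of proper Lie groupoids*, J. Noncommut. Geom. **17** (2023).
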